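\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{When Does the Bootstrap Estimate the Algorithmic Variance\\ of a Randomized Ensemble?}
\author{Claude}
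\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prediction error of bagging or random forests changes from run to run, even when the training data are fixed. Lopes (2019) proposed to estimate the law of these fluctuations by resampling the $t$ trained classifiers, and proved consistency for a simplified ``first-order model''. We determine exactly when this bootstrap works for general randomized ensembles with any number of classes. Under a margin condition weaker than the earlier density assumption, it is consistent if and only if an explicit functional of the correlations between votes near the decision boundary tends to zero. With no assumptions at all, it is consistent at almost every voting threshold. At a prescribed threshold, no method can be consistent for all ensembles satisfying the density assumption. We also give finite-sample bounds for the implemented algorithm under a quantitative regularity condition. With $m$ hold-out points and extrapolation, it attains the rate $\min(t,m)^{-1/4}$, which is minimax optimal. Its out-of-bag version is shown to be consistent as well.
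\end{abstract}

\section{Introduction}

Bagging and random forests \citep{breiman1996,breiman2001} classify a point by a vote among $t$ independently randomized classifiers. For a fixed training set $\D$, the error rate $\Err_t$ of this vote is a random variable, and the user would like to take $t$ just large enough for it to be near the error rate $\err_\infty$ of an infinite ensemble. This requires an estimate of the law of $\Err_t-\err_\infty$, or at least of the \emph{algorithmic variance} $\sigma_t^2=\var(\Err_t|\D)$, from a single run.

\citet{lopes2019} proposed to obtain such an estimate by resampling the classifiers. Theorem~3.1 of that paper states that $\sqrt t(\Err_t-\err_\infty)$ and its bootstrap counterpart have the same normal limit, under two hypotheses. The first, which we call the \emph{density assumption}, is that within each class the vector of expected vote shares at a random test point has a continuous density on the simplex, with a bounded continuous gradient in the interior. The second is the \emph{first-order model}: each classifier is generated by comparing one uniform random variable with the cumulative expected vote shares.

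The second hypothesis is the serious one. Replacing an ensemble by its first-order model preserves the mean of $\Err_t$. The variance, however, depends on how the votes at different test points are correlated, and the model prescribes these correlations. The treatment of other ensembles was left for future work.

\subsection{Contributions and related work}

We study arbitrary ensembles of conditionally i.i.d.\ classifiers, with any number of classes and any feature space.

\paragraph{Bootstrap consistency}
Our main result (Theorem~\ref{thm:main}) shows that, under a margin condition, four properties are equivalent. They are consistency of the bootstrap law, consistency of the extrapolated bootstrap variance together with negligible bias, asymptotic linearity of $\Err_t$, and an explicit condition on pairs of test points that we call \emph{balance}. The training set may change with $t$, so the result has content for actual forests, whose expected vote shares are discrete.

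Two further results show how restrictive balance is. Every ensemble is balanced at almost every voting threshold, and there the conclusion of \citet[Theorem~3.1]{lopes2019} holds with both hypotheses deleted (Theorem~\ref{thm:ae}). The exceptional thresholds cannot be avoided: for the plurality vote under the density assumption alone, every estimator is inconsistent for some ensemble (Theorem~\ref{thm:imposs}).

\paragraph{Rates for the implemented algorithm}
The earlier theorem gives no rate, and treats the test distribution as known. Under a condition implied by its hypotheses, we prove the rate $t^{-1/4}$ in the quadratic Wasserstein distance, and we account for hold-out points, extrapolation and Monte Carlo error (Theorem~\ref{thm:rate}). The resulting rate $\min(t,m)^{-1/4}$ is minimax optimal (Theorem~\ref{thm:lower}). Theorem~\ref{thm:oob} covers the out-of-bag version.

\paragraph{Related work}
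For two classes, \citet{lopes2020} and \citet{cannings} expand the mean of the error rate and bound its variance for general ensembles. \citet{lopeswulee} prove bootstrap guarantees for general \emph{regression} ensembles, where the error is a quadratic functional of the ensemble average. We know of no earlier counterpart for classification.

Links between bootstrap consistency and linearity are known in other settings. In particular, \citet{dumbgen} and \citet{fangsantos} study directionally differentiable functionals of a weakly convergent estimator, and the latter show that, for Gaussian limits, the bootstrap works exactly when the derivative is linear. Our result is in this spirit, but here the ensemble average need not satisfy a uniform central limit theorem, the functional need not have directional derivatives, and $\Err_t$ need not have a limit law. The exponent $1/4$ is familiar from sample quantiles \citep{bahadur,hallmartin}, to which the binary first-order model reduces. Our out-of-bag analysis uses the stability argument of \citet{soloff}.

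\subsection{Background and setup}

Test points $z=(x,y)\in\mathcal X\times\{1,\dots,k\}$ have law $\nu$, where $k\ge2$ is fixed. Except in Theorem~\ref{thm:oob} and its proof, we condition on $\D$ and omit it from the notation.

\paragraph{Randomized ensembles}
The classifiers are $Q_i(x)=Q(x,\xi_i)$, where $\xi,\xi_1,\xi_2,\dots$ are i.i.d.\ elements of a standard Borel space, and $Q$ is a jointly measurable map into the standard basis $\{e_1,\dots,e_k\}$ of $\R^k$. We write $\bxi_t=(\xi_1,\dots,\xi_t)$, $Q(x)=Q(x,\xi)$ and $\vartheta(x)=\E Q(x)$. In the first-order model, $\xi$ is uniform on $[0,1]$, and $Q(x)=e_l$ when $\xi$ falls in the $l$th of $k$ consecutive intervals of lengths $\vartheta_1(x),\dots,\vartheta_k(x)$.

\paragraph{Plurality vote}
Given a threshold vector $c\in\R^k$, the ensemble predicts the class $l$ whose vote share minus $c_l$ is largest, and a tie counts as an error. The plurality vote is the case $c=0$. For $j\ne y$, put
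\[
M_j(z)=M_j(z,\xi):=([Q(x)]_y-c_y)-([Q(x)]_j-c_j),\qquad \gamma_j(z):=\E M_j(z).
\]
Let $J(z)$ be the least index minimizing $\gamma_j(z)$. Following \citet{breiman2001}, we call $\gamma:=\gamma_J$ the \emph{margin} and $M:=M_J$ the \emph{raw margin}. Closeness to a three-way tie is measured by
\[
\Gamma(z):=\max\Big\{|\gamma(z)|,\ \big|\min_{j\ne y,J(z)}\gamma_j(z)\big|\Big\},\qquad \Gamma:=\infty\ \text{ if } k=2.
\]

\paragraph{Error rate}
For a probability vector $w=(w_1,\dots,w_t)$, define
\[
\Err(w):=\nu\Big\{z:\ \min_{j\neq y}\sum_{i=1}^t w_iM_j(z,\xi_i)\le0\Big\}.
\]
Then $\Err_t:=\Err(\mathbf 1/t)$ and $\err_\infty:=\nu(\gamma\le0)$. Class-wise error rates are covered by conditioning $\nu$ on a class.

\paragraph{Problem formulation}
The targets are $\sigma_t^2=\var(\Err_t)$ and the law $\L(S_t)$ of
\[
S_t:=\sqrt t\,(\Err_t-\err_\infty).
\]
Laws are compared in the bounded Lipschitz metric $\dBL$, or in the stronger quadratic Wasserstein metric $\dW$. The latter dominates the difference of standard deviations.

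\paragraph{Outline}
Section~\ref{sec:method} recalls the method, Section~\ref{sec:main} states the criterion, and Section~\ref{sec:practical} gives the finite-sample results. Section~\ref{sec:conc} concludes, and the appendices contain the proofs.

\section{Method}\label{sec:method}

The procedures in this section are those of \citet{lopes2019}. Drawing $t$ classifiers with replacement amounts to drawing multinomial counts $W=(W_1,\dots,W_t)$ with $t$ trials and equal cell probabilities. The \emph{idealized} bootstrap, in which $\nu$ is known, uses
\[
S_t^*:=\sqrt t\,\big(\Err(W/t)-\Err_t\big),\qquad \sigma_{t,*}^2:=\var\big(\Err(W/t)\,\big|\,\bxi_t\big).
\]

\subsection{Hold-out points, out-of-bag points and extrapolation}

In practice, $\Err(w)$ is replaced by an estimate $\widehat\Err(w)$. The hold-out estimate replaces $\nu$ by the empirical law of $m$ independent test points. The out-of-bag (\textsc{oob}) estimate is the error rate on the $n$ training points, where the vote at the $j$th point has weights proportional to $w_iO_{ij}$, and $O_{ij}$ indicates that this point was not used to train $Q_i$. An empty vote counts as an error.

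\paragraph{Algorithm 1}
For each of $B\ge2$ independent copies of $W$, compute $\widehat\Err(W/t)$. Return the sample standard deviation $\widehat\sigma_t$ of these values.

\medskip
We write $\widehat\L_t$ for the law of $\widehat S_t^*:=\sqrt t(\widehat\Err(W/t)-\widehat\Err(\mathbf1/t))$ when only $W$ is random. \emph{Extrapolation} runs the algorithm on the first $t_0\le t$ classifiers, and estimates $\sigma_t$ by $\sqrt{t_0/t}\,\widehat\sigma_{t_0}$ and $\L(S_t)$ by $\widehat\L_{t_0}$.

\section{Main result}\label{sec:main}

A forest grown on a finite dataset has only finitely many possible trees, so its margin cannot literally have a density. To cover this case, we let the problem $(\D,Q,\nu,c)$ depend on an index $T\to\infty$, which represents the order of the ensemble size. A sequence of sizes $t=t(T)$ is \emph{admissible} if $t\asymp T$, and a sequence of scales $s=s(T)$ is admissible if $s\asymp T^{-1/2}$. For a fixed problem, convergence along all admissible sequences is ordinary convergence as $t\to\infty$ or $s\to0$.

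Let $\tau(z)\in[0,1]$ be the standard deviation of $M(z)$.

\begin{assumption}\label{A1}
There are a constant $L\geq 1$ and numbers $0\le\delta=o(T^{-1/2})$ such that
\begin{enumerate}
\item[(i)] $\nu(|\gamma|\le s)\le Ls$ for all $s\ge\delta$;
\item[(ii)] $\nu(\Gamma\le s)=o(s)$ for admissible $s$;
\item[(iii)] $\tau\ge1/L$ on the set $\Z_0:=\{|\gamma|\le1/L\}$.
\end{enumerate}
\end{assumption}

For the plurality vote, (iii) is automatic once $L\ge2k$, because $M(z)$ then takes each of the values $\pm1$ with probability at least $1/(2k)$ on $\Z_0$. Parts (i) and (ii) hold for a fixed problem whenever $\vartheta(X)$ has a bounded density. Hence the density assumption implies Assumption~\ref{A1}.

\subsection{Balanced ensembles}

For $z,z'\in\Z_0$, define
\[
u(z):=\frac{\gamma(z)}{\tau(z)},\qquad v(z)=v(z,\xi):=\frac{M(z)-\gamma(z)}{\tau(z)},\qquad r(z,z'):=\E[v(z)v(z')].
\]
Thus $r$ is the correlation between the raw margins at two points. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Writing $u=u(z)$, $\tilde u=u(z')$ and $r=r(z,z')$, put
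\begin{equation}\label{Idef}
\I(s):=\frac1{s^2}\iint_{\Z_0^2}\Big[\phi'\Big(\frac us\Big)\phi'\Big(\frac{\tilde u}s\Big)\cosh r+\phi''\Big(\frac us\Big)\phi''\Big(\frac{\tilde u}s\Big)\sinh r\Big]\,d\nu(z)\,d\nu(z').
\end{equation}
This quantity is nonnegative, by \eqref{Iseries} below.

\begin{definition}
The ensemble is \emph{balanced} if $\I(s)\to0$ for all admissible $s$.
\end{definition}

\paragraph{Interpretation of balance}
Both $\phi'$ and $\phi''$ integrate to zero. The first term in \eqref{Idef} contrasts the two sides of the decision boundary, and the second contrasts different distances from it. For example, a fixed ensemble is balanced if the margin has a density that is continuous at $0$, and the conditional law of the function $M(Z,\cdot)$ given $\gamma(Z)=a$ is weakly continuous at $a=0$ (Lemma~\ref{lem:trace}). No particular form of the correlations is required.

\subsection{Bootstrap consistency}

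The role of an influence function is played by
\[
\ell_s(\xi):=-\frac1s\int_{\Z_0}\phi\big(u(z)/s\big)\,v(z,\xi)\,d\nu(z).
\]

\begin{thm}[Exact criterion]\label{thm:main}
Under Assumption~\ref{A1}, the following statements are equivalent, each being required for all admissible sizes $t\le t'$ and scales $s$.
\begin{enumerate}
\item[(a)] $\dBL\big(\L(S_t^*|\bxi_t),\L(S_t)\big)\to0$ in probability.
\item[(b)] $\E S_t\to0$, and $t\sigma_{t,*}^2-t'\sigma_{t'}^2\to0$ in probability.
\item[(c)] $S_t-t^{-1/2}\sum_{i=1}^t\ell_s(\xi_i)\to0$ in $L^2$.
\item[(d)] The ensemble is balanced.
\end{enumerate}
When they hold, the $\dW$-distances from $\L(S_t)$ and from $\L(S_t^*|\bxi_t)$ to $N(0,t\sigma_t^2)$ tend to zero, the second in $L^2$. Whether or not they hold,
\begin{equation}\label{sandwich}
t\sigma_t^2-o(1)\ \le\ \E\big[2t\,\sigma_{2t,*}^2\big]\ \le\ 2t\sigma_t^2+o(1).
\end{equation}
\end{thm}

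\paragraph{Remarks}
The proof avoids Hadamard differentiability. Second moments of $\Err_t$ involve only pairs of test points, so they can be computed from the bivariate central limit theorem and a Hermite expansion. Unconditionally, a resampled ensemble fluctuates like an ensemble of half the size. Bootstrap consistency therefore forces the nonlinear part of $S_t$ to shrink by a factor $\sqrt2$ whenever $t$ doubles, and so it must vanish. A Tauberian argument turns this into balance.

By \eqref{sandwich}, whenever $t\sigma_t^2$ has a positive limit, the bootstrap variance is asymptotically conservative on average, by a factor of at most two.

\begin{thm}[No assumptions at almost every threshold]\label{thm:ae}
Fix any ensemble and any test distribution. For Lebesgue-almost every $c\in\R^k$, Assumption~\ref{A1} holds, the ensemble is balanced, and there is a number $\sigma\geq0$ such that, as $t\to\infty$,
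\[
\L(S_t)\to N(0,\sigma^2)\qquad\text{and}\qquad \L(S_t^*|\bxi_t)\to N(0,\sigma^2)\ \text{ in probability},
\]
both in the metric $\dW$.
\end{thm}

As in the earlier theorem, $\sigma$ may be zero. This happens when $\vartheta(X)$ is discrete, and then Theorems~\ref{thm:main} and~\ref{thm:rate} are the informative statements.

\begin{thm}[The density assumption alone is not enough]\label{thm:imposs}
There is a family of fixed binary ensembles, with $c=0$ and a common $\nu$, that all satisfy the density assumption and have the following property. Every sequence of estimators of $t\sigma_t^2$, or of $\L(S_t)$ in $\dBL$, that is computed from $Q_1,\dots,Q_t$ and $\nu$ is inconsistent for some member of the family.
\end{thm}

\section{Practical considerations}\label{sec:practical}

We now fix $c=0$ and bound the error of Algorithm~1 at finite sample sizes.

\subsection{A quantitative condition}

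The next assumption says that the test distribution can be cut into fibres crossing the decision boundary. Along a fibre, the margin is nearly uniformly distributed and the votes change gradually. Its parameters are a constant $L\ge1$ and a resolution $s_0\ge0$, which allows for discreteness.

\begin{assumption}\label{A2}
We have $\nu=\int\nu_\omega\,d\beta(\omega)$ for a $\sigma$-finite measure $\beta$ and finite measures $\nu_\omega$. There are numbers $f_\omega\ge0$ with $\int f_\omega\, d\beta\le L$, and reference votes $M^\omega(\xi)\in\{-1,0,1\}$, all jointly measurable, such that:
\begin{enumerate}
\item[(i)] $\P(M(z)\ne M^\omega)\le L\max\{|\gamma(z)|,s_0\}$ for $\nu_\omega$-almost every $z$;
\item[(ii)] $\int\Delta_\omega(s)\,d\beta+\nu(\Gamma\le s)\le Ls^{3/2}$ for all $s\ge s_0$, where
\[
\Delta_\omega(s):=\sup_{|a|\le s}\big|\nu_\omega(\gamma\le a)-\nu_\omega(\gamma\le0)-f_\omega a\big|.
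\]
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:examples}
Assumption~\ref{A2} holds with $s_0=0$ and some $L$ in each of these cases.
\begin{enumerate}
\item[(a)] The first-order model holds (with $x$ identified with $\vartheta(x)$), and the class-wise densities of $\vartheta(X)$ are $\frac12$-H\"older on the simplex. This includes the setting of \citet[Theorem~3.1]{lopes2019}.
\item[(b)] The class-wise densities of $X$ are $\frac12$-H\"older on $\R^d$ and compactly supported, $\vartheta$ is $C^2$, and $\P(Q(x)\ne Q(x'))\le K\|x-x'\|$ for some $K$. Wherever two classes $l,j$ tie for the largest value of $\vartheta$, we have $\nabla(\vartheta_l-\vartheta_j)\ne0$. If a third class $i$ also ties, this gradient and $\nabla(\vartheta_l-\vartheta_i)$ are linearly independent.
\end{enumerate}
\end{proposition}

\subsection{Hold-out points and extrapolation}

We measure the error of the extrapolated estimates by
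\[
\mathcal E:=\dW\big(\widehat\L_{t_0},\L(S_t)\big)+\big|\sqrt{t_0}\,\widehat\sigma_{t_0}-\sqrt t\,\sigma_t\big|.
\]
The values $m=\infty$ and $B=\infty$ are allowed, and together they give the idealized bootstrap.

\begin{thm}[Rate]\label{thm:rate}
Suppose Assumption~\ref{A2} holds and $1\le t_0\le t\le s_0^{-2}$. Put $\sigma^2:=\var\big(\int f_\omega M^\omega d\beta\big)$. There is a constant $C=C(k,L)$ such that
\[
\dW\big(\L(S_t),N(0,\sigma^2)\big)\le Ct^{-1/4},
\]
and the hold-out version of Algorithm~1 satisfies
\[
(\E\,\mathcal E^2)^{1/2}\le C\big(t_0^{-1/4}+t_0^{1/4}m^{-1/2}+B^{-1/2}\big).
\]
In particular, the choices $t_0=\min(t,m)$ and $B\ge\sqrt{t_0}$ give the rate $\min(t,m)^{-1/4}$.
\end{thm}

\begin{thm}[Optimality]\label{thm:lower}
There are positive constants $L_0,c_0,N_0$, depending only on $k$, with the following property. If $\min(t,m)\ge N_0$, then every estimator $\tilde\sigma$ based on $Q_1,\dots,Q_t$ and $m$ hold-out points satisfies
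\[
\sup\ \E\big|\tilde\sigma-\sqrt t\,\sigma_t\big|\ \ge\ c_0\min(t,m)^{-1/4},
\]
where the supremum is over problems satisfying Assumption~\ref{A2} with $L=L_0$ and $s_0=0$. The same bound holds for estimating $\L(S_t)$ in $\dW$.
\end{thm}

\paragraph{Remarks}
Proposition~\ref{prop:examples}(a) and Theorem~\ref{thm:rate} recover the theorem of \citet{lopes2019}, with a rate and with convergence of variances. They also bear on the upward bias of the hold-out estimate reported in that paper. Separating the diagonal terms in the variance of an average gives
\[
\E[\widehat\sigma_t^2|\bxi_t]=\Big(1-\frac1m\Big)\sigma_{t,*}^2+\frac1m\int\var\big(1\{\text{the resampled vote errs at }z\}\,\big|\,\bxi_t\big)\,d\nu(z).
\]
The last term is $O(t^{-1/2}/m)$, to be compared with $\sigma_t^2=O(1/t)$. Extrapolating from $t_0\le m$ keeps it under control, so extrapolation has a statistical purpose as well as a computational one.

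\subsection{Out-of-bag points}

Suppose $\D$ consists of $n\ge3$ i.i.d.\ draws from $\nu$. Suppose also that each classifier is an arbitrary measurable function of an independent seed and of $n$ points sampled from $\D$ with replacement. This covers bagging and random forests.

\begin{thm}[Out-of-bag version]\label{thm:oob}
Let $t_0\le\min(t,\sqrt n)$. Let $\mathcal G$ be an event determined by $\D$, of probability at least $1-1/t_0$, on which Assumption~\ref{A2} holds with constant $L$ and $s_0\le t^{-1/2}$. Then the \textsc{oob} version of Algorithm~1 satisfies
\[
\big(\E[1_{\mathcal G}\,\mathcal E^2]\big)^{1/2}\le C\big(t_0^{-1/4}+t_0^{1/2}n^{-1/4}+B^{-1/2}\big),
\]
where $C=C(k,L)$ and the expectation includes $\D$. The bound tends to zero if $t_0,B\to\infty$ and $t_0=o(\sqrt n)$.
\end{thm}

\section{Conclusion}\label{sec:conc}

Under a margin condition, balance is exactly what is needed in place of the first-order model. It holds at almost every threshold, and some condition of this kind is needed by every method. Under Assumption~\ref{A2}, the hold-out algorithm with extrapolation is rate optimal. We have not determined whether asymptotic normality of $S_t$ by itself implies balance, nor whether the case $t'=t$ suffices in Theorem~\ref{thm:main}(b). We do not claim that the out-of-bag rate is sharp.

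\newpage
\begin{center}{\large\bf Supplementary Material}\end{center}

\section*{Outline of appendices}

Appendices~\ref{app:main}, \ref{app:ae} and~\ref{app:imposs} prove Theorems~\ref{thm:main}, \ref{thm:ae} and~\ref{thm:imposs}. Appendix~\ref{app:rate} proves Theorems~\ref{thm:rate} and~\ref{thm:lower}, and Appendix~\ref{app:oob} proves Theorem~\ref{thm:oob}. Three elementary lemmas used throughout are collected in Appendix~\ref{app:lemmas}. Appendix~\ref{app:examples} proves Proposition~\ref{prop:examples}.

\paragraph{Notation}
Constants $C$ may change from line to line, and depend only on $k$, $L$ and any fixed moment order. The $L^q$ norm of a random variable is $\|\cdot\|_q$, and $\|\cdot\|$ is a Euclidean or Hilbert norm. The space $H:=L^2(\L(\xi))$ is separable. A probability vector $w\in\R^t$ is \emph{regular} if $\sum_iw_i^4\le16\cdot8^4\,t^{-3}$, which implies $\|w\|\le Ct^{-1/2}$ and $\max_iw_i\le Ct^{-3/4}$. We put
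\[
D(w):=\Err(w)-\err_\infty,\qquad \widetilde D(w):=\nu\Big\{z:\sum_iw_iM(z,\xi_i)\le0\Big\}-\err_\infty .
\]
In the lower bounds we use the fact that the two error probabilities of any test between laws $P$ and $P'$ sum to at least $\frac12e^{-\mathrm{KL}(P,P')}$ \citep[Chapter~2]{tsybakov}.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

For $z\in\Z_0$, the function $v(z)$ is a unit vector of $H$ and is bounded by $2L$. For $p\ge0$, define
\[
A_p(\psi,s):=\frac1s\int_{\Z_0}\psi(u/s)\,v^{\otimes p}\,d\nu\ \in H^{\otimes p},\qquad H^{\otimes0}:=\R.
\]
Since $\langle v(z)^{\otimes p},v(z')^{\otimes p}\rangle=r(z,z')^p$,
\begin{equation}\label{Iseries}
\I(s)=\sum_{p\text{ even}}\frac{\|A_p(\phi',s)\|^2}{p!}+\sum_{p\text{ odd}}\frac{\|A_p(\phi'',s)\|^2}{p!}.
\end{equation}
Splitting the range of $|\gamma|$ dyadically, Assumption~\ref{A1}(i) gives, for $s\ge\delta$ and $R\ge1$,
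\begin{equation}\label{envelope}
\frac1s\int\frac{d\nu}{1+\gamma^2/s^2}\le C,\qquad \frac1s\int_{|\gamma|>Rs}\frac{d\nu}{1+\gamma^2/s^2}\le\frac CR.
\end{equation}
As $|u|\ge|\gamma|$, it follows that $|\ell_s|\le C$ and that the norms in \eqref{Iseries} are bounded uniformly in $p$. Hence $\I(s)\to0$ if and only if every term of \eqref{Iseries} tends to zero.

\subsection{A Hermite expansion for second moments}

Let $g_a(y):=1\{a+y\le0\}-1\{a\le0\}$. In terms of the monic Hermite polynomials, $g_a=\sum_{p\ge0}\chi_p(a)\mathrm{He}_p/p!$, where integration by parts gives
\[
\chi_0(a)=\Phi(-a)-1\{a\le0\},\qquad \chi_p(a)=-\phi^{(p-1)}(a)\quad(p\ge1).
\]
Put
\[
a_p(s):=A_p(\chi_p,s)/\sqrt{p!},\qquad \eta(s)^2:=\sum_{p\ne1}\|a_p(s)\|^2,
\]
and note that $a_1(s)=\ell_s$.

Consider $e_P(a)^2:=\sum_{p>P}\chi_p(a)^2/p!$ for $P\ge0$. These functions are continuous, because $e_0(a)^2=\Phi(a)\Phi(-a)$, and they decrease to zero locally uniformly by Dini's theorem. Minkowski's inequality bounds $\sum_{p>P}\|a_p(s)\|^2$ by $(s^{-1}\int_{\Z_0} e_P(u/s)\,d\nu)^2$. By \eqref{envelope}, this is at most $C$, and it tends to zero as $P\to\infty$ uniformly in $s\ge\delta$. Therefore
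\begin{equation}\label{termwise}
\eta(s)\le C,\qquad\text{and}\qquad \eta(s)\to0\iff a_p(s)\to0\text{ for every }p\ne1 .
\end{equation}

\begin{lemma}\label{lem:cov}
Let $t$ be admissible, and let $w,w'\in\R^t$ be non-random regular vectors with $\|w\|/s\to1$, $\|w'\|/s'\to1$ and $\langle w,w'\rangle/(ss')\to\rho$. Then
\begin{align}
s^{-1}\E D(w)&=a_0(s)+o(1),\label{m1}\\
(ss')^{-1}\E[D(w)D(w')]&=\sum_{p\ge0}\rho^p\langle a_p(s),a_p(s')\rangle+o(1),\label{m2}\\
s^{-2}\,\E\Big(D(w)-\sum_iw_i\ell_s(\xi_i)\Big)^2&=\eta(s)^2+o(1).\label{m3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flip}, Assumption~\ref{A1} and dominated convergence, $\|D(w)\|_4=O(s)$ and $\|D(w)-\widetilde D(w)\|_2=o(s)$. So we may work with $\widetilde D$.

Put $G(z):=s^{-1}\sum_iw_iv(z,\xi_i)$, and define $G'$ in the same way from $w'$ and $s'$. A point $z\in\Z_0$ contributes $g_{u(z)/s}(G(z))$ to the integral defining $\widetilde D(w)$. By Fubini's theorem, $\E[\widetilde D(w)\widetilde D(w')]$ is a double integral whose integrand on $\Z_0^2$ is
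\begin{equation}\label{pair}
\E\big[g_{u(z)/s}(G(z))\,g_{u(z')/s'}(G'(z'))\big].
\end{equation}
If $(G(z),G'(z'))$ is replaced by a pair of standard normal variables with correlation $\rho\, r(z,z')$, then Mehler's formula turns \eqref{pair} into
\[
\sum_{p\geq0}\frac{\rho^p\,r(z,z')^p}{p!}\,\chi_p\big(u(z)/s\big)\chi_p\big(u(z')/s'\big).
\]
Its integral, divided by $ss'$, is the series in \eqref{m2}.

To justify the replacement, fix $R$. By Cauchy--Schwarz, Lemma~\ref{lem:flip}(a) and \eqref{envelope}, the pairs outside $\{|\gamma|\le Rs\}^2$ contribute $O(1/R)$ to both normalized integrals. The remaining pairs have mass $O(R^2s^2)$, lie in $\Z_0^2$ for large $T$, and have bounded values of $u(z)/s$ and $u(z')/s'$.

On these pairs the replacement error tends to zero uniformly. Indeed, from any sequence of pairs we can extract a subsequence along which $u(z)/s$, $u(z')/s'$ and $r(z,z')$ converge. The summands of $G$ and $G'$ are $O(t^{-1/4})$, so the bivariate Lindeberg theorem applies. Its limit may be degenerate, but the marginals are standard normal, so the boundary of every quadrant is null. This proves \eqref{m2}.

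The proof of \eqref{m1} is the same with a single point. For \eqref{m3}, replace $g_a(y)$ by $g_a(y)+\phi(a)y$, which deletes the term $p=1$. The additional products are uniformly integrable because $\|G(z)\|_4\le C$.
\end{proof}

We now apply the lemma to $\mathbf1/t$, $W/t$ and an independent copy $W'/t$, conditionally on the counts. This is legitimate by Lemma~\ref{lem:weights}: the hypotheses hold along every sequence of counts from the event described there, and its complement is negligible since $|D|\le1$.

Let $ts^2\to1$, and abbreviate $a_p=a_p(s)$ and $b_p=a_p(\sqrt2s)$. The vector $\mathbf 1/t$ has scale $s$, and $W/t$ has scale $\sqrt2s$. The pair $(\mathbf1/t,W/t)$ has $\rho=2^{-1/2}$, and $(W/t,W'/t)$ has $\rho=1/2$. Using
\[
\E\big[\E(D(W/t)|\bxi_t)^2\big]=\E[D(W/t)D(W'/t)],
\]
we obtain
\begin{align}
\E S_t=a_0+o(1),\qquad t\sigma_t^2&=\sum_{p\ge1}\|a_p\|^2+o(1),\label{f1}\\
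\E[t\sigma_{t,*}^2]&=\sum_{p\ge1}(2-2^{1-p})\|b_p\|^2+o(1),\label{f2}\\
\E\big(\E[S_t^*|\bxi_t]-\E S_t\big)^2&=(\sqrt2b_0-2a_0)^2+\sum_{p\ge1}\big\|2^{(1-p)/2}b_p-a_p\big\|^2+o(1).\label{f3}
\end{align}
Applying \eqref{f2} at size $2t$ and subtracting \eqref{f1} gives
\begin{equation}\label{f4}
\E[2t\sigma_{2t,*}^2]-t\sigma_t^2=\sum_{p\ge2}(1-2^{1-p})\|a_p\|^2+o(1),
\end{equation}
which proves \eqref{sandwich}. Lemmas~\ref{lem:weights} and~\ref{lem:flip} also show that $S_t$ and $S_t^*$ are bounded in $L^4$.

\subsection{A Tauberian lemma}

The next lemma is an analogue of Wiener's Tauberian theorem, with a direct proof.

\begin{lemma}\label{lem:tauber}
Fix $p\ge0$, and let $j,j'\in\{0,2,3,4,\dots\}$ have the same parity. If $A_p(\chi_j,s)\to0$ for all admissible $s$, then $A_p(\chi_{j'},s)\to0$ for all admissible $s$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, there are admissible $s$ and unit vectors $h=h(T)$ with $\langle A_p(\chi_{j'},s),h\rangle\ge\epsilon>0$. Define signed measures on $\R$ by
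\[
\lambda_T(E):=\frac1s\int_{\Z_0}1\{u/s\in E\}\,\langle v^{\otimes p},h\rangle\,d\nu .
\]
They satisfy $|\lambda_T|([-R,R])\le LR$ for $R\ge\delta/s$, and $\delta/s\to0$. Along a further subsequence they converge vaguely to some $\lambda$ with $|\lambda|([-R,R])\le LR$ for all $R$. These bounds give $\int\psi\,d\lambda_T\to\int\psi\,d\lambda$ whenever $\psi$ is continuous away from $0$ and $(1+a^2)\psi(a)$ is bounded. Since $\kappa s$ is admissible for every constant $\kappa>0$,
\begin{equation}\label{vanish}
\int\chi_j(a/\kappa)\,d\lambda(a)=0\quad\text{for all }\kappa>0,\qquad \int\chi_{j'}\,d\lambda\ge\epsilon .
\end{equation}
If $j=0$, differentiating in $\kappa$ gives the same identity with $j=2$, so assume $j\ge2$. Replace $\lambda$ by its odd part if $j$ is even, and by its even part if $j$ is odd. This preserves \eqref{vanish}.

Let $F(\kappa,y):=\int\kappa^{-1}\phi((y-a)/\kappa)\,d\lambda(a)$. By \eqref{vanish}, $\partial_y^{j-1}F(\kappa,0)=0$ for all $\kappa$. The heat equation $\partial_\kappa F=\kappa\,\partial_y^2F$ then gives $\partial_y^{j-1+2i}F(\kappa,0)=0$ for all $i\ge0$. The derivatives of the other parity vanish at $0$ by symmetry. Since $F(\kappa,\cdot)$ is entire, it is a polynomial. Since $\int_{-R}^R|F(\kappa,y)|\,dy\le L(R+\kappa)$, it is constant.

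Letting $\kappa\to0$ shows that $\lambda$ is a multiple of Lebesgue measure. As $\int\chi_{j'}(a)\,da=0$, this contradicts \eqref{vanish}.
\end{proof}

\subsection{Concluding the proof}

We show that each of (a)--(d) is equivalent to
\begin{enumerate}
\item[(e)] $\eta(s)\to0$ for all admissible $s$.
\end{enumerate}
Given an admissible $s$, take $t=\lceil s^{-2}\rceil$.

\paragraph{(a) implies (e)}
The fourth moment bounds upgrade (a) to $\E[S_t^*|\bxi_t]-\E S_t\to0$ in $L^2$. By \eqref{f3}, $a_0=b_0/\sqrt2+o(1)$ and $\sum_{p\ge2}\|a_p-2^{(1-p)/2}b_p\|^2\to0$. Hence
\[
\eta(s)\le2^{-1/2}\,\eta(\sqrt2s)+o(1).
\]
Let $\bar\eta$ be the supremum of $\limsup\eta(s)$ over all admissible sequences. It is finite by \eqref{termwise}, and $\bar\eta\le2^{-1/2}\bar\eta$. So $\bar\eta=0$.

\paragraph{(b) or (c) implies (e)}
Under (b), we may take expectations because $t\sigma_{t,*}^2$ is bounded in $L^2$. Using the pairs of sizes $(t,t)$, $(t,2t)$ and $(2t,2t)$, we see that the left side of \eqref{f4} tends to zero. Also $a_0\to0$ by \eqref{f1}, and (e) follows. Under (c), use \eqref{m3}.

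\paragraph{(d) is equivalent to (e)}
Recall that $\phi'=-\chi_2$ and $\phi''=-\chi_3$. By \eqref{termwise} and Lemma~\ref{lem:tauber}, (e) holds if and only if every term of \eqref{Iseries} with $p\ne1$ tends to zero for all admissible $s$.

It remains to see that the term $p=1$ then tends to zero too. We have $\|A_p(\phi'',s)\|^2=\iint r^p\,d\mu\,d\mu$ for the signed measure $d\mu=s^{-1}\phi''(u/s)1_{\Z_0}d\nu$, which has bounded total variation. The polynomials $r-r(1-r^2)^N$ involve only odd powers $p\ge3$, and they converge to $r$ uniformly on $[-1,1]$. This proves the claim.

\paragraph{(d) and (e) imply the remaining assertions}
The identity $s\,\partial_s[s^{-1}\phi(u/s)]=s^{-1}\phi''(u/s)$ gives, for admissible $s\le s'$,
\[
\|\ell_s-\ell_{s'}\|\le\int_s^{s'}\|A_1(\phi'',\kappa)\|\,\frac{d\kappa}\kappa\le\log(s'/s)\sup_{s\le\kappa\le s'}\I(\kappa)^{1/2}\to0 .
\]
So the same $\ell_s$ can be used at every admissible scale. By \eqref{m3}, for all admissible $t$ and $s$,
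\[
S_t-t^{-1/2}\sum_i\ell_s(\xi_i)\to0\qquad\text{and}\qquad S_t^*-t^{-1/2}\sum_i(W_i-1)\ell_s(\xi_i)\to0
\]
in $L^2$. The first limit is (c). By Lemma~\ref{lem:linear}, both $\L(S_t)$ and $\L(S_t^*|\bxi_t)$ approach $N(0,\|\ell_s\|^2)$ in $\dW$, the second in $L^2$. This gives (a), (b) and the normal approximation. \qed

\section{Proof of Theorem~\ref{thm:ae}}\label{app:ae}

Here the problem is fixed, $Z\sim\nu$, and $M(z)$ is regarded as an element of $H$.

\begin{lemma}\label{lem:trace}
Let Assumption~\ref{A1} hold. Suppose there is a finite measure $\mu_0$ on $H$ such that, as $s\to0$, the measure $s^{-1}\L(\gamma(Z)/s,M(Z))$ converges weakly to $da\otimes\mu_0$ on $[-R,R]\times H$, for every $R$. Then the ensemble is balanced and $\ell_s$ converges in $H$.
\end{lemma}

\begin{proof}
Let $\psi\in\{\phi,\phi',\phi''\}$. On the closed set $\{\tau\ge1/L\}$, the map $(a,M)\mapsto\psi(a/\tau)v^{\otimes p}$ is bounded and continuous. Its integrals over $[-R,R]\times H$ therefore converge in norm, by Skorokhod's representation and dominated convergence. The tails are controlled by \eqref{envelope}, so
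\[
A_p(\psi,s)\to\Big(\int\psi(a)\,da\Big)\int\tau\,v^{\otimes p}\,d\mu_0 .
\]
The limit is zero for $\psi=\phi'$ and $\psi=\phi''$, and $\ell_s=-A_1(\phi,s)$.
\end{proof}

By Theorem~\ref{thm:main}, it suffices to verify the hypotheses of the lemma for almost every $c$.

\paragraph{Choice of thresholds}
Fix an ordered pair $l\ne j$. Let $\mu$ be the law of $(\vartheta_l(X)-\vartheta_j(X),\,Q(X,\cdot))\in\R\times H^k$, restricted to $\{Y=l\}$. Note that $\vartheta$, the $\gamma_i$ and the $M_i$ are continuous functions of the second coordinate. Disintegrate $\mu(db,dq)=\mu_1(db)\kappa_b(dq)$, and let $f$ be the density of the absolutely continuous part of $\mu_1$.

Let $h$ range over a countable convergence-determining family of bounded continuous functions on $H^k$ that contains $1$. By Lebesgue's differentiation theorem for measures, almost every $b$ satisfies
\[
\frac1s\int_{b+sI}\kappa_{b'}(h)\,\mu_1(db')\to|I|\,f(b)\,\kappa_b(h)
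\]
for all such $h$ and all bounded intervals $I$. For these $b$, let $\mu^s$ be the image of $\mu/s$ under $(b',q)\mapsto((b'-b)/s,q)$. Then
\begin{equation}\label{blowup}
\mu^s\to f(b)\,da\otimes\kappa_b\qquad\text{weakly on each }[-R,R]\times H^k.
\end{equation}

For given $b$ and $i\ne l,j$, the law of $\vartheta_l-\vartheta_i$ under $\kappa_b$ has at most countably many atoms. By Fubini's theorem, almost every $c$ thus has the following properties for every pair $(l,j)$: the number $b=c_l-c_j$ is not an integer, it satisfies \eqref{blowup}, and $\kappa_b(\gamma_i=0)=0$ for all $i\ne l,j$. Fix such a $c$.

\paragraph{Verification}
Summing \eqref{blowup} over the pairs gives $\nu(|\gamma|\le s)=O(s)$, which is Assumption~\ref{A1}(i). For every $\epsilon>0$, the portmanteau theorem gives
\begin{equation}\label{ties}
\limsup_{s\to0}\ s^{-1}\nu\big(y=l,\ |\gamma_j|\le Rs,\ |\gamma_i|\le Rs\big)\le2Rf(b)\,\kappa_b(|\gamma_i|\le\epsilon).
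\end{equation}
The right side tends to zero with $\epsilon$, which proves (ii). Part (iii) holds because the standard deviation of the integer-valued variable $[Q(x)]_l-[Q(x)]_j$ is at least the distance from its mean to $\mathbb Z$.

Finally, within $\{y=l,|\gamma_j|\le Rs\}$, the sets $\{J=j\}$ and $E:=\{\gamma_i>0\text{ for all }i\ne l,j\}$ differ by mass $o(s)$, by \eqref{ties}. Also, $E$ is a $\kappa_b$-continuity set. So the hypothesis of Lemma~\ref{lem:trace} holds, with $\mu_0$ the sum over pairs of the images of $f(b)\kappa_b|_E$ under $M_j$. \qed

\section{Proof of Theorem~\ref{thm:imposs}}\label{app:imposs}

\paragraph{A family of ensembles}
Let $X$ be uniform on $[0,1]$ and independent of $Y$, with $\P(Y=1)=3/4$. For $b\in[1/2,2/3]$, let $\xi=(V,V')$ consist of two independent variables with distribution function
\[
F_b(x):=\frac{(1-b)x}{(1-b)x+b(1-x)},
\]
whose median is $b$. Fix a Borel set $A\subset[0,1]$, the same for all $b$. At $x\in A$ the classifier votes for class $1$ if $V\le x$, and at $x\notin A$ it does so if $V'\le x$. Then $\vartheta_1=F_b$ is a smooth diffeomorphism of $[0,1]$, so the density assumption holds for every $A$.

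For odd $t$, let $G$ and $G'$ be $\sqrt t$ times the deviations from $b$ of the sample medians of the $V_i$ and of the $V_i'$. The error rate is $1/4$ plus half the length of the set where class $2$ wins. With $A_t:=\sqrt t(A-b)$, this gives
\begin{equation}\label{medians}
2S_t=\int_0^{G}1_{A_t}(y)\,dy+\int_0^{G'}\big(1-1_{A_t}(y)\big)\,dy .
\end{equation}
The variables $G$ and $G'$ are independent. Each sample median is the image under $F_b^{-1}$ of a uniform sample median. Hence $\L(G)\to N(0,\varsigma^2)$ in $\dW$, uniformly in $b$ and with bounded fourth moments, where $\varsigma=2b(1-b)\in[4/9,1/2]$.

\paragraph{Choice of the parameters}
Let $K\ge3$ be a constant to be fixed below. Choose odd integers $t_j$ so that $s_j:=t_j^{-1/2}$ satisfies $s_1\le1/(100K)$ and $s_{j+1}\le4^{-j}s_j/(100K)$. For $\varepsilon\in\{0,1\}^{\mathbb N}$, put
\[
b_j(\varepsilon):=\frac12+K\sum_{i\le j}\varepsilon_is_i,\qquad b(\varepsilon):=\lim_{j}b_j(\varepsilon),\qquad A:=\bigcup_{j\ge1}\bigcup_\varepsilon\big(b_{j-1}(\varepsilon)+[s_j,2s_j]\big).
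\]
The family in the theorem is indexed by the values $b(\varepsilon)$.

Fix $\varepsilon$ and $j\geq2$. Apart from $b_{j-1}(\varepsilon)+[s_j,2s_j]$, every interval of level $i\le j$ is at distance at least $s_{j-1}/2$ from $b(\varepsilon)$. Indeed, if its $i-1$ digits agree with $\varepsilon$, the distance is at least $s_i/2$, and if they first disagree at $i'<i$, it is at least $s_{i'}/2$. The intervals of level $i>j$ have total length $\sum_{i>j}2^{i-1}s_i=o(s_j)$. So on bounded sets, $A_{t_j}$ differs from $[1,2]-K\varepsilon_j$ by a set of length $o(1)$, uniformly in $\varepsilon$.

Let $h_e(y):=\int_0^y1_{[1,2]-Ke}$ for $e\in\{0,1\}$, and let $U\sim N(0,\varsigma^2)$. By \eqref{medians}, uniformly in $\varepsilon$,
\[
4t_j\sigma_{t_j}^2=\varsigma^2-2\cov\big(h_{\varepsilon_j}(U),\,U-h_{\varepsilon_j}(U)\big)+o(1).
\]
If $\varepsilon_j=0$, this is a covariance of two nonconstant nondecreasing functions of $U$. It is therefore at least some $c_1>0$ that does not depend on $K$ or $\varsigma$. If $\varepsilon_j=1$, it tends to zero as $K\to\infty$, and we fix $K$ so that it is at most $c_1/2$.

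\paragraph{Testing argument}
For large $j$, flipping $\varepsilon_j$ changes $\varsigma$ by $o(1)$, and hence changes $t_j\sigma_{t_j}^2$ by at least $c_1/5$. By the fourth moment bound, it also moves $\L(S_{t_j})$ by at least a fixed amount in $\dBL$. On the other hand, it changes $b$ by $Ks_j$. The densities $F_b'$ are bounded below and Lipschitz in $b$, so the Kullback--Leibler divergence between the two laws of $\bxi_{t_j}$ is at most $Ct_j(Ks_j)^2=CK^2$.

The classifiers are the same function of $\bxi_{t_j}$ under both laws. Thus there are $c_2,c_3>0$ such that the probability $p_j(\varepsilon)$ that a given estimator errs by at least $c_2$ at size $t_j$ has mean at least $c_3$ when the digits of $\varepsilon$ are fair coin flips. By the reverse Fatou lemma, $\limsup_jp_j(\varepsilon)\ge c_3$ for some $\varepsilon$. \qed

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:lower}}\label{app:rate}

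\subsection{A linear expansion with remainder}

Put $\ell:=-\int f_\omega(M^\omega-\E M^\omega)\,d\beta$, so that $|\ell|\le2L$ and $\var(\ell)=\sigma^2$. Assumption~\ref{A2} also implies $\nu(|\gamma|\le s)\le Cs$ for $s\ge s_0$.

\begin{proposition}\label{prop:linear}
Under Assumption~\ref{A2}, if $t\le s_0^{-2}$ and $w\in\R^t$ is regular, then
\[
\Big\|D(w)-\sum_iw_i\ell(\xi_i)\Big\|_2\le Ct^{-3/4}.
\]
\end{proposition}

\begin{proof}
Let $s=t^{-1/2}$. Lemma~\ref{lem:flip}(c) gives $\|D(w)-\widetilde D(w)\|_2\le Cs^{3/2}$, so we work with $\widetilde D$. Fix $\omega$, and write
\[
\sum_iw_iM(z,\xi_i)=\gamma(z)+U+R(z),\qquad U:=\sum_iw_i\big(M^\omega(\xi_i)-\E M^\omega\big).
\]
Here $R(z)=\sum_iw_i(V(\xi_i)-\E V)$ with $V:=M(z)-M^\omega$. We have $|V|\le2$ and $\P(V\ne0)\le\epsilon$, where $\epsilon:=L\max(|\gamma(z)|,s)\ge s$. The contribution of this fibre to the remainder satisfies
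\begin{equation}\label{fibre}
\big|\nu_\omega(\gamma+U+R\le0)-\nu_\omega(\gamma\le0)+f_\omega U\big|\le\Delta_\omega(|U|)+\nu_\omega\big(|R|\ge|\gamma+U|\big).
\end{equation}
To bound the last term without losing a logarithm, we condition on $\mathcal F:=\sigma(M^\omega(\xi_i):i\le t)$. We use Bernstein's inequality in moment form: for independent centered variables bounded by $K$, the $L^q$ norm of the sum is at most $C$ times its standard deviation plus $CK$.

\emph{Conditional moments of $R$.} For $b\in\{-1,0,1\}$, put $\pi_b:=\P(M^\omega=b)$, $\bar\pi_b:=\max(\pi_b,s)$ and $I_{ib}:=1\{M^\omega(\xi_i)=b\}$. Define
\[
\Xi:=1+\frac{|U|}s+\sum_b\frac{\big|\sum_iw_iI_{ib}-\pi_b\big|+\big(\sum_iw_i^2I_{ib}\big)^{1/2}}{s\sqrt{\bar\pi_b}} .
\]
This variable is $\mathcal F$-measurable and does not depend on $z$. Since $\|w\|\le Cs$ and $\sum_iw_i^4\le Cs^6$, Bernstein's inequality gives $\|\Xi\|_q\le C$ for every fixed $q$.

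For $\pi_b>0$ we have $\P(V\ne0\,|\,M^\omega=b)\le\min(1,\epsilon/\bar\pi_b)$. Consequently,
\[
\big|\E[V|M^\omega=b]\big|\le2\sqrt{\epsilon/\bar\pi_b},\qquad \E[V^2|M^\omega=b]\le4\epsilon/\bar\pi_b .
\]
Now $\E[R(z)|\mathcal F]=\sum_b\E[V|M^\omega=b]\,(\sum_iw_iI_{ib}-\pi_b)$, and the summands of $R(z)$ are conditionally independent. So the conditional mean and standard deviation of $R(z)$ are both at most $2\Xi s\sqrt\epsilon$ in absolute value. Each summand is bounded by $Cs^{3/2}\le Cs\sqrt\epsilon$. Hence
\[
\E[R(z)^{12}|\mathcal F]^{1/12}\le C\,\Xi\, s\sqrt\epsilon .
\]

\emph{Integration along the fibre.} Put $\theta(z):=|\gamma(z)+U|/s^{3/2}$. Then $\epsilon\le Ls\,\Xi\,(1+\theta)$, so Markov's inequality gives
\[
\P\big(|R(z)|\ge|\gamma(z)+U|\ \big|\ \mathcal F\big)\le\min\Big\{1,\ C\,\Xi^{18}\frac{(1+\theta)^6}{\theta^{12}}\Big\}\le\frac{C\,\Xi^{18}}{(1+\theta)^{6}} .
\]
The set $\{\theta<2^j\}$ confines $\gamma$ to an interval of length $2^{j+1}s^{3/2}$ inside $[-2^j\Xi s,2^j\Xi s]$. By the conditional Minkowski inequality, the conditional $L^2$ norm of the last term of \eqref{fibre} is therefore at most
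\[
C\,\Xi^9\int(1+\theta)^{-3}\,d\nu_\omega\le C\,\Xi^9\sum_{j\ge0}8^{-j}\Big(2^js^{3/2}f_\omega+\Delta_\omega(2^j\Xi s)\Big).
\]
The right side also dominates $\Delta_\omega(|U|)$. Splitting according to the events $\{2^{i-1}\le\Xi<2^i\}$ and using the moments of $\Xi$, we get
\[
\big\|\Xi^9\Delta_\omega(2^j\Xi s)\big\|_2\le C\sum_{i\ge1}8^{-i}\Delta_\omega(2^{i+j}s).
\]
Thus \eqref{fibre} has $L^2$ norm at most $Cs^{3/2}f_\omega+C\sum_{i,j}8^{-i-j}\Delta_\omega(2^{i+j}s)$. By Assumption~\ref{A2}(ii), the integral of this bound with respect to $\beta$ is at most $Cs^{3/2}$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $\Lambda_t:=t^{-1/2}\sum_i\ell(\xi_i)$ and $\Lambda_t^*:=t^{-1/2}\sum_i(W_i-1)\ell(\xi_i)$. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:weights},
\[
\|S_t-\Lambda_t\|_2\le Ct^{-1/4},\qquad \|S_{t_0}^*-\Lambda_{t_0}^*\|_2\le Ct_0^{-1/4}.
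\]
Lemma~\ref{lem:linear} now gives the first assertion. Since the sample standard deviation is a seminorm, the same lemma gives
\begin{equation}\label{transfer}
\|\mathcal E\|_2\le C\big(\|\widehat S_{t_0}^*-\Lambda_{t_0}^*\|_2+t_0^{-1/4}+B^{-1/2}\big).
\end{equation}

Given $(\bxi_{t_0},W)$, the hold-out statistic $\widehat S_{t_0}^*/\sqrt{t_0}$ is an average of $m$ i.i.d.\ variables in $\{-1,0,1\}$ with mean $S_{t_0}^*/\sqrt{t_0}$. By Lemmas~\ref{lem:weights} and~\ref{lem:flip}(a), each is nonzero with unconditional probability at most $Ct_0^{-1/2}$. Hence $\E(\widehat S_{t_0}^*-S_{t_0}^*)^2\le C\sqrt{t_0}/m$, and \eqref{transfer} gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $Y=1$, let $X$ have density $g_1$ on $[0,1]$, and let $\xi$ have density $g_2$ on $[0,1]$. The classifier votes for class $1$ if $\xi\le x$, and for class $2$ otherwise.

Fix a smooth even function $\psi$ supported in $[-\frac12,\frac12]$, with $\int\psi=0$ and $\psi(0)=\sup|\psi|=\frac12$. Each of $g_1,g_2$ will be either uniform or equal to
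\[
g^h(x):=1+\sqrt h\,\psi\big((x-\tfrac12)/h\big),\qquad 0<h\le1 .
\]
These densities take values in $[\frac12,\frac32]$, have median $\frac12$, and are $\frac12$-H\"older uniformly in $h$.

Use a single fibre, with reference vote $M^\omega=M(\frac12,1)$. Then $\P(M(z)\ne M^\omega)=|\gamma(z)|/2$ and $\Gamma\ge\frac13$. The density of the margin at $\gamma(x,1)$ is $g_1(x)/(2g_2(x))$. So Assumption~\ref{A2} holds with $s_0=0$ and a fixed $L_0$, and $\sigma=g_1(\frac12)/(2g_2(\frac12))$.

Put $N:=\min(t,m)$ and $h:=K/\sqrt N$, where $N\ge K^2$. Compare the problem in which both densities are uniform with the problem in which $g^h$ replaces $g_2$ if $t\le m$, and replaces $g_1$ otherwise. The Kullback--Leibler divergence between the observations is at most $N\int(g^h-1)^2\le K^2/4$. The two values of $\sigma$ differ by at least $\sqrt h/6$. By Theorem~\ref{thm:rate}, the two values of $\sqrt t\sigma_t$ differ by at least $(\sqrt K/6-2C)N^{-1/4}$, which exceeds $N^{-1/4}$ for a large fixed $K$. The testing bound now proves the first claim. The second follows because $\dW$ dominates the difference of standard deviations. \qed

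\section{Proof of Theorem~\ref{thm:oob}}\label{app:oob}

We bound $\|1_{\mathcal G}(\widehat S_{t_0}^*-\Lambda_{t_0}^*)\|_2$ and apply \eqref{transfer} conditionally on $\D$. In this appendix we write $t$ for $t_0$.

Let $p_n:=(1-1/n)^n\ge1/4$. To the training points $Z_1,\dots,Z_n$, add two fresh points $Z_{n+1},Z_{n+2}$ from $\nu$, and give them artificial independent Bernoulli$(p_n)$ indicators $O_{ij}$. Let $\zeta_j$ be the error indicator at $Z_j$ for the weights $(W_iO_{ij})_i$, minus the error indicator for the weights $(O_{ij})_i$. Then $\widehat S_t^*=\sqrt t\,n^{-1}\sum_{j\le n}\zeta_j$. Put $\bar\zeta:=\E[\zeta_{n+1}|\D,\bxi_t,W]$.

\paragraph{Linearizing the fresh-point average}
Write $O_i=O_{i,n+1}$, and let $w,w'$ be the normalizations of $(W_iO_i)_i$ and $(O_i)_i$. They are regular outside the negligible event of Lemma~\ref{lem:weights}. On $\mathcal G$, Proposition~\ref{prop:linear} shows that $\Err(w)-\Err(w')$ is within $Ct^{-3/4}$ of $\sum_i(w_i-w_i')\ell(\xi_i)$ in $L^2$.

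The two normalizing sums have mean $p_nt$ and variance $O(t)$. Replacing them by $p_nt$ therefore costs $O(1/t)$ in $L^2$. Averaging over the $O_i$ gives
\begin{equation}\label{oob1}
\big\|1_{\mathcal G}\big(\sqrt t\,\bar\zeta-\Lambda_t^*\big)\big\|_2\le Ct^{-1/4}.
\end{equation}
Lemma~\ref{lem:flip}(a), Cauchy--Schwarz given the data, and $\P(\mathcal G^c)\le1/t$ also yield
\begin{equation}\label{oob2}
\E(\zeta_{n+1}\zeta_{n+2})^2\le C/t .
\end{equation}

\paragraph{Stability}
This step is the covariance argument of \citet{soloff}, written for the squared Hellinger distance $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Suppose a classifier is trained on $n$ draws from a fixed pool of $n-1$ or $n$ points, and let $O^j$ indicate that point $j$ is not drawn. The $O^j$ are exchangeable and negatively correlated, so their covariance matrix has norm at most $2\var(O^j)\le1/2$. Hence every event $E$ satisfies $\sum_j\cov(1_E,O^j)^2\le\P(E)/2$.

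Let $V$ be the votes of the classifier at one or two given test points, and sum this inequality over the at most $k^2$ events $\{V=a\}$ after dividing by their probabilities. Since $\P(O^j=1)$ is bounded away from $0$ and $1$, and $\mathsf H^2$ is at most the $\chi^2$ divergence,
\[
\sum_j\mathsf H^2\big(\L(V|O^j=e),\,\L(V)\big)\le C,\qquad e\in\{0,1\}.
\]
If the pool is i.i.d.\ and independent of the test points, all terms have the same expectation. Thus deleting a specified point from the pool, or conditioning on its being drawn, costs at most $C/n$ in $\E\,\mathsf H^2$.

\paragraph{Comparing training points with fresh points}
By exchangeability,
\begin{equation}\label{oob3}
\E\Big(\frac1n\sum_{j\le n}\zeta_j-\bar\zeta\Big)^2\le\frac2n+\E\zeta_1\zeta_2-2\,\E\zeta_1\zeta_{n+1}+\E\zeta_{n+1}\zeta_{n+2}.
\end{equation}
In each of the three expectations, relabel the data so that the evaluation points are $Z_1$ and $Z_2$. The pool is then $\{3,\dots,n\}$ together with $\{1,2\}$, $\{1,n+1\}$ or $\{n+1,n+2\}$, respectively. Given the $n+2$ data points, each product is the same function of $W$ and of $t$ i.i.d.\ copies of the record
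\[
\big(O^1,\ O^2,\ O^1Q(X_1),\ O^2Q(X_2)\big),
\]
where $O^j$ is artificial if $j$ is not in the pool.

Compare the law of this record with the reference law in which the pool is $\{3,\dots,n\}$ and $O^1,O^2$ are independent Bernoulli$(p_n)$ variables. The probabilities of the four values of $(O^1,O^2)$ differ by $O(1/n)$, because $(1-2/n)^n=p_n^2+O(1/n)$. Given $(O^1,O^2)$, the record shows votes only at points that are excluded from the pool. Their conditional law is reached from the reference law by at most three steps of the kind treated above. So the laws of one record satisfy $\E\,\mathsf H^2\le C/n$.

It follows that the three joint laws of the data, $W$ and the $t$ records are within $\mathsf H^2\le Ct/n$ of each other. For $|h|\le1$, Cauchy--Schwarz gives
\[
|\E_Ph-\E_{P'}h|\le2\,\mathsf H(P,P')\,(\E_{P'}h^2)^{1/2}+\mathsf H^2(P,P').
\]
Taking $P'$ to be the third law and using \eqref{oob2}, we see that \eqref{oob3} is at most $C(n^{-1/2}+t/n)\le Cn^{-1/2}$. Hence $\|\widehat S_t^*-\sqrt t\,\bar\zeta\|_2\le Ct^{1/2}n^{-1/4}$. Together with \eqref{oob1}, this proves the theorem. \qed

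\section{Technical lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:weights}
Let $W,W'$ be independent multinomial count vectors, and let $O_1,\dots,O_t$ be i.i.d.\ Bernoulli variables with mean at least $1/4$, independent of them. For each fixed $q$, the following hold outside an event of probability $Ct^{-q}$. The normalizations of $W$, $W'$, $(W_iO_i)_i$ and $(O_i)_i$ are regular, and
\[
\Big|t^{-1}\sum_iW_i^2-2\Big|+\Big|t^{-1}\sum_iW_iW_i'-1\Big|\le t^{-1/4}.
\]
\end{lemma}

\begin{proof}
Regularity follows if $\sum_iW_i^4$ and $\sum_iW_i'^4$ are at most $16t$, while $\sum_iW_iO_i$ and $\sum_iO_i$ are at least $t/8$. Suppose first that the counts are i.i.d.\ Poisson$(1)$, with fourth moment $15$. Then Rosenthal's and Markov's inequalities show that each required bound fails with probability smaller than any power of $t$. A multinomial vector is a Poisson vector conditioned on having sum $t$, and this event has probability at least $1/(e\sqrt t)$.
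\end{proof}

\begin{lemma}\label{lem:flip}
Let $w\in\R^t$ be regular, and let $s=t^{-1/2}$.
\begin{enumerate}
\item[(a)] At each $z$, the error indicators defining $D(w)$ and $\widetilde D(w)$ differ from $1\{\gamma(z)\le0\}$ with probability at most $C\exp(-\gamma(z)^2/(Cs^2))$.
\item[(b)] If $\nu(|\gamma|\le a)\le Ca$ for all $a\ge s$, then $\|D(w)\|_4\le Cs$.
\item[(c)] $\|D(w)-\widetilde D(w)\|_2\le C\sum_{i\ge1}e^{-i^2/C}\,\nu(\Gamma\le is)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(z):=\max_j|\sum_iw_iM_j(z,\xi_i)-\gamma_j(z)|$. Hoeffding's inequality gives $\P(V(z)\ge a)\le Ce^{-a^2/(Cs^2)}$. The events in (a) require $V\ge|\gamma|$. The two indicators differ from each other only if the weighted sum for $J$ is positive while the sum for some other class is not, and this requires $V\ge\Gamma$. Parts (b) and (c) follow from Minkowski's integral inequality.
\end{proof}

\begin{lemma}\label{lem:linear}
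Let $\ell(\xi)$ be centered, bounded by $K$, and of variance $\sigma^2$. Put $\Lambda_t=t^{-1/2}\sum_i\ell(\xi_i)$ and $\Lambda_t^*=t^{-1/2}\sum_i(W_i-1)\ell(\xi_i)$. Then
\[
\dW\big(\L(\Lambda_t),N(0,\sigma^2)\big)+\big\|\dW\big(\L(\Lambda_t^*|\bxi_t),N(0,\sigma^2)\big)\big\|_2\le CKt^{-1/2}.
\]
The sample standard deviation of $B$ conditionally independent copies of $\Lambda_t^*$ is within $CK(t^{-1/2}+B^{-1/2})$ of $\sigma$ in $L^2$.
\end{lemma}

\begin{proof}
\citet{rio} proved that independent centered variables $V_i$ with total variance one satisfy
\[
\dW\Big(\L\Big(\sum_iV_i\Big),N(0,1)\Big)\le C\Big(\sum_i\E V_i^4\Big)^{1/2}.
\]
After rescaling, $\L(\Lambda_t)$ and $\L(\Lambda_t^*|\bxi_t)$ are each within $CKt^{-1/2}$ of the centered normal law with the same variance. For the second, this variance is the empirical variance of the $\ell(\xi_i)$.

Next, let $\hat v$ be the empirical or unbiased sample variance of $N$ i.i.d.\ variables with variance $v>0$ and fourth central moment $\mu_4$. Then
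\[
\E(\sqrt{\hat v}-\sqrt v)^2\le\E(\hat v-v)^2/v\le C\mu_4/(Nv).
\]
Both $\ell(\xi)$ and, conditionally, $\Lambda_t^*$ satisfy $\mu_4\le CK^2v$. Apply the bound with $N=t$ and with $N=B$. The case $v=0$ is trivial.
\end{proof}

\section{Assessment of Assumption~\ref{A2}}\label{app:examples}

We prove Proposition~\ref{prop:examples}. The requirements of Assumption~\ref{A2} can be checked separately on finitely many pieces of $\nu$, and only for small $s$. A piece on which $|\gamma|$ is bounded away from zero forms one fibre, with $f_\omega=0$ and $M^\omega=0$.

\paragraph{A common construction}
Fix a label $l$ and a competitor $j$. Consider a piece of $\nu$ with label $l$ and coordinates $x(a,\omega)$, where $|a|\le a_0$ and $\omega$ ranges over a bounded Euclidean set with Lebesgue measure $\beta$ (a single point in dimension zero). Suppose that:
\begin{itemize}
\item $\gamma_j(x(a,\omega),l)=a$;
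\item the piece has a bounded density $g$ in these coordinates, and $|g(a,\omega)-g(0,\omega)|=O(|a|^{1/2})$ uniformly in $\omega$;
\item $\P\big(Q(x(a,\omega))\ne Q(x(0,\omega))\big)=O(|a|)$ uniformly in $\omega$;
\item $\beta\{\omega:|\gamma_i(x(0,\omega),l)|\le s\}=O(s)$ for each $i\ne l,j$.
\end{itemize}
Let $\nu_\omega$ be the image of $g(a,\omega)1\{J=j\}\,da$, and put
\[
M^\omega:=M_j(x(0,\omega),l),\qquad f_\omega:=g(0,\omega)\,1\{\gamma_i(x(0,\omega),l)>0\text{ for all }i\ne l,j\}.
\]
The third condition gives Assumption~\ref{A2}(i), and shows that each $\gamma_i$ moves by $O(|a|)$ along a fibre. So, outside a set of $\omega$ of measure $O(s)$, the indicator $1\{J=j\}$ equals the indicator in $f_\omega$ throughout $|a|\le s$. For these $\omega$ we have $\Delta_\omega(s)=O(s^{3/2})$ and $\nu_\omega(\Gamma\le s)=0$. For the exceptional $\omega$, both quantities are $O(s)$. This gives Assumption~\ref{A2}(ii).

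\paragraph{Case (a)}
Take $a_0=1/(2k)$ and $x(a,\omega)=\omega+a(e_l-e_j)/2$, where $\omega$ ranges over the points of the simplex with $\omega_l=\omega_j\ge1/(2k)$. These segments stay in the simplex. They cover every point with $J=j$ and $|\gamma|\le a_0$, since the largest vote share is at least $1/k$. In the first-order model, the endpoints of the $k$ intervals move by $O(|a|)$ along a segment, which gives the third condition. The fourth holds because $\omega_l-\omega_i$ is a nonconstant affine function of $\omega$.

\paragraph{Case (b)}
For each $l$, the points of the support with $\gamma(x,l)=0$ form a compact set. Near such a point, only a class $j$ tied with $l$ can equal $J$. For each such $j$, the inverse function theorem provides a $C^2$ coordinate box with first coordinate $a=\gamma_j$. The fourth condition holds on a small box by the linear independence of the gradients when $i$ is tied, and by continuity otherwise. A smooth partition of unity splits $\nu$ into finitely many pieces supported in such boxes, and a remainder on which $|\gamma|$ is bounded below. The densities remain $\frac12$-H\"older in the new coordinates, and the third condition follows from the Lipschitz assumption on the votes. \qed

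\end{document}
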